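\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{REM}{Remark}
\newtheorem{exmp}{Example}

\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\IH}{\operatorname{IH}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[A short proof of the Billey--Warrington theorem]{A short proof of the Billey--Warrington theorem on 321-hexagon-avoiding permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05E14 (Primary); 20C08, 14M15 (Secondary)}

\begin{abstract}
Billey and Warrington proved that the Kazhdan--Lusztig basis element of a permutation $w$ is the product of the generators $C'_s$ along a reduced expression exactly when $w$ is 321-hexagon-avoiding, and that this is also the condition for the Bott--Samelson resolution of $X_w$ to be small. We give a short proof of their theorem. Hexagon avoidance is used only to show that every bounded chamber of the wiring diagram borders an unbounded one. Corresponding subspaces in two points of a fiber therefore meet in codimension at most one. We count parameters for such pairs of points twice, from the bottom of the diagram and from the top. The average of the two counts proves smallness.
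\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Kazhdan--Lusztig polynomials $P_{x,w}$ are the coefficients of a distinguished basis $\{C'_w\}$ of the Hecke algebra \cite{KL1}. For Weyl groups they compute the local intersection cohomology of Schubert varieties \cite{KL2}. Deodhar \cite{Deo} showed that in this case $P_{x,w}$ counts certain subexpressions of a reduced expression for $w$, weighted by their number of defects. Which subexpressions must be counted is in general decided by a recursion. Billey and Warrington found the permutations for which the answer is ``all of them.'' Their result is the following; the terms are defined in Sections~\ref{sec:prelim}--\ref{sec:masks}.

\begin{thm}[{\cite[Theorem 1]{BW}}]\label{main}
For $w\in\Sn$ and any reduced expression $w=s_{i_1}\cdots s_{i_r}$, these six conditions are equivalent.
\begin{enumerate}
\item The permutation $w$ is 321-hexagon-avoiding.
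\item For every $x\le w$ one has $P_{x,w}=\sum_\sigma q^{d(\sigma)}$, where $\sigma$ runs through the masks with product $x$.
\item $\sum_i\dim \IH^{2i}(X_w)\,q^i=(1+q)^r$.
\item $C'_w=C'_{s_{i_1}}\cdots C'_{s_{i_r}}$.
\item The Bott--Samelson resolution $\pi\colon Y\to X_w$ is small.
\item $\IH_*(X_w)\cong H_*(Y)$.
\end{enumerate}
\end{thm}

The hard part is to pass from (1) to any other condition. In \cite{BW} this is done by attaching a graph to the defects of each mask and proving that the graph is a forest. That proof is a long case analysis of the paths of strings through the heap of $w$. The theorem has since been extended to the other finite Weyl groups by Billey and Jones \cite{BJ}, and to maximally-clustered permutations by Jones \cite{Jo}, again using masks and heaps. We know of no earlier proof of the hard implication that is independent of the original one.

We prove (1)$\Rightarrow$(5) directly, by bounding the dimension of $Y\times_{X_w}Y$ away from the diagonal. No masks are involved. The defect graph and its case analysis are replaced by an estimate for two pencils of subspaces (Lemma~\ref{pencil}) and one local injection (Lemma~\ref{tips}). No result of \cite{BW} is assumed.

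\begin{REM}
The other implications are not new, and we include their short proofs for completeness. The equivalence of (2), (4) and (5) is implicit in \cite{Deo}, and (4)$\Rightarrow$(1) is due to Fan and Green \cite{FG}. The masks that we use for (2)$\Rightarrow$(1) are those of \cite{BW}.
\end{REM}

\begin{REM}
The description of $Y$ by configurations of subspaces is due to Magyar \cite{Ma}. Our version of it is the planar dual of the tiling picture of Escobar, Pechenik, Tenner and Yong \cite{EPTY}; see also Perrin \cite{Pe}. Testing smallness on the fiber product is standard. An estimate of the same kind underlies the quadratic form criterion for tight monomials in quantum groups \cite{Lu,Re}.
\end{REM}

Section~\ref{sec:prelim} lists the standard facts that we quote. Section~\ref{sec:chambers} translates pattern avoidance into a property of chambers, and Section~\ref{sec:masks} treats masks. The dimension count is in Section~\ref{sec:pairs}, and Section~\ref{sec:proof} deduces Theorem~\ref{main}.

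\section{Preliminaries}\label{sec:prelim}

Write $s_i=(i,i+1)$, and let $l$ and $\le$ denote length and Bruhat order on $\Sn$. A reduced expression $w=s_{i_1}\cdots s_{i_r}$ is fixed throughout.

The Hecke algebra $\mathcal H$ has a basis $\{T_x\}_{x\in\Sn}$ over $\mathbb Z[q^{\pm1/2}]$, with $T_e=1$. For a generator $s$, the product $T_xT_s$ is $T_{xs}$ if $xs>x$, and is $(q-1)T_x+qT_{xs}$ if $xs<x$. By \cite[Theorem 1.1]{KL1}, for each $y$ there is exactly one element
\[
C'_y=q^{-l(y)/2}\sum_{x\le y}P_{x,y}T_x
\]
that is fixed by the ring involution $q^{1/2}\mapsto q^{-1/2}$, $T_s\mapsto T_s^{-1}$ and satisfies $P_{x,y}\in\mathbb Z[q]$, $P_{y,y}=1$, and
\begin{equation}\label{degree}
2\deg P_{x,y}<l(y)-l(x)\qquad\text{for }x<y.
\end{equation}
For example, $C'_s=q^{-1/2}(1+T_s)$.

Let $\Fl$ be the variety of complete flags in $\mathbb C^n$. A \emph{gallery} is a sequence of flags $(F^0,\dots,F^r)$ in which $F^{j-1}$ and $F^j$ agree except possibly in dimension $i_j$. The galleries in which $F^0$ is the standard flag form the \emph{Bott--Samelson variety} $Y$. It is a tower of $r$ $\PP^1$-bundles, so $\dim H_{2i}(Y)=\binom ri$. The map $\pi$ that sends a gallery to $F^r$ is a resolution of the $r$-dimensional Schubert variety $X_w$ \cite{Dem,Ma}. It is \emph{small} if, for each $k>0$, the locus of points whose fiber has dimension at least $k$ is empty or has codimension greater than $2k$ in $X_w$. All homology groups have rational coefficients.

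We quote three classical results. They are used only to pass among conditions (2)--(6).
\begin{enumerate}
\item[(A)] If $\pi$ is small, then $\IH_*(X_w)\cong H_*(Y)$ as graded vector spaces \cite[\S6.2]{GM}.
\item[(B)] $\sum_i\dim\IH^{2i}(X_w)\,q^i=\sum_{x\le w}q^{l(x)}P_{x,w}$ \cite[Corollary 4.9]{KL2}.
\item[(C)] Every $P_{x,y}$ has nonnegative coefficients \cite{KL2}. Hence, by the formula of \cite{KL1} for $C'_yC'_s$,
\[
C'_{s_{i_1}}\cdots C'_{s_{i_r}}=C'_w+\sum_{y<w}m_yC'_y\qquad\text{with }m_y\in\mathbb Z_{\ge0}[q^{\pm1/2}].
\]
\end{enumerate}

\section{Pattern Avoidance and Chambers}\label{sec:chambers}

We say that $w$ \emph{contains} a pattern if some subsequence of $w(1),\dots,w(n)$ is ordered like that pattern, and that $w$ \emph{avoids} it otherwise. We call $w$ \emph{321-hexagon-avoiding} if it avoids $321$ and the four \emph{hexagon patterns}
\[
46718235,\qquad 46781235,\qquad 56718234,\qquad 56781234.
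\]
An occurrence of a hexagon pattern is the same thing as eight values
\begin{equation}\label{hex}
\begin{gathered}
a_1<a_2<a_3<\{a_4,b_1\}<b_2<b_3<b_4\\
\text{that appear in $w$ in the order}\quad b_1,\ b_2,\ b_3,\ \{b_4,a_1\},\ a_2,\ a_3,\ a_4,
\end{gathered}
\end{equation}
where each pair in braces may come in either order.

The \emph{wiring diagram} of our expression has $n$ wires running upward, each named by its starting position. At step $j$ the wires in positions $i_j$ and $i_j+1$ cross, and we say that this crossing has \emph{level} $i_j$. At the top, the wires read $w(1),\dots,w(n)$. Because the expression is reduced, wires $a<b$ cross once if $b$ precedes $a$ in $w$, and otherwise do not cross. At their crossing, written $a\times b$, wire $a$ moves right and wire $b$ moves left.

For $0\le i\le n$, the crossings of level $i$ cut the gap between positions $i$ and $i+1$ into \emph{chambers} $D$ of level $\lev(D)=i$. A crossing $c$ of level $i$ touches four chambers. The chambers $N(c)$ above it and $S(c)$ below it have level $i$, the chamber $W(c)$ on its left has level $i-1$, and the chamber $E(c)$ on its right has level $i+1$.

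A chamber $D$ is \emph{bounded} if it lies between two crossings of its own level, its \emph{bottom corner} $D^-$ and its \emph{top corner} $D^+$. The \emph{neighbors} of a bounded chamber $D$ are the chambers $W(D^\pm)$ and $E(D^\pm)$.

For the rest of this section, let $w$ avoid $321$. Then no wire moves in both directions, since such a wire would cross both a larger and a smaller wire and so be the middle of a $321$. Thus every crossing involves one \emph{right-moving} wire and one \emph{left-moving} wire, and wires of the same kind never change their relative order.

The first lemma says that bounded chambers are diamonds. This is well known; compare the skew shapes of \cite{BJS} and the lateral convexity of \cite{BW}.

\begin{lem}\label{diamond}
Let $D$ be a bounded chamber of level $i$. Between $D^-$ and $D^+$ there is exactly one crossing of level $i-1$, the \emph{west corner} of $D$, and exactly one of level $i+1$, the \emph{east corner}. There are right-moving wires $a<a'$ and left-moving wires $b<b'$ such that the four corners of $D$ are
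\[
\begin{array}{ccc}
& a\times b' & \\
a\times b & D & a'\times b'\\
& a'\times b &
\end{array}
\]
\end{lem}

\begin{proof}
Write $D^-=a'\times b$ and $D^+=a\times b'$. Position $i$ holds the left-moving wire $b$ just above $D^-$ and the right-moving wire $a$ just below $D^+$. In between, its occupant changes only at crossings of level $i-1$, and each of these replaces a left-moving wire by a right-moving one. So there is exactly one such crossing, namely $a\times b$. The same reasoning in position $i+1$ gives $a'\times b'$. Between $D^-$ and $D^+$ the wires $a,b$ are to the left of $a',b'$, so $a<a'$ and $b<b'$.
\end{proof}

Two consequences will be used later.
\begin{enumerate}
\item[(D1)] Each bounded chamber is $N(c)$ for exactly one crossing $c$. The same holds with $S$, $W$ or $E$ in place of $N$.
\item[(D2)] If $N(c)$ and $S(c)$ are bounded, then so is $W(c)$, and its top and bottom corners are the west corners of $N(c)$ and $S(c)$. The same holds on the east.
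\end{enumerate}
Indeed, the crossings in (D1) are the four corners. In (D2), the two west corners are the crossings of their level that come next after $c$ and last before $c$.

\begin{lem}\label{shore}
If $w$ is 321-hexagon-avoiding, then every bounded chamber has an unbounded neighbor.
\end{lem}

\begin{proof}
Suppose that $D$ and its four neighbors are bounded. Name the wires around $D$ as $a_2<a_3$ and $b_2<b_3$, so that $D^+=a_2\times b_3$ and $D^-=a_3\times b_2$. The crossing $D^+$ is the east corner of $W(D^+)$ and the west corner of $E(D^+)$. Lemma~\ref{diamond}, applied to these two chambers, gives crossings $a_1\times b_3$ and $a_2\times b_4$ with $a_1<a_2$ and $b_3<b_4$. In the same way $D^-$ gives crossings $a_3\times b_1$ and $a_4\times b_2$ with $b_1<b_2$ and $a_3<a_4$.

Hence $a_3<b_1$ and $a_4<b_2$, while in $w$ the value $b_3$ precedes $a_1$ and $b_4$ precedes $a_2$. The $a_j$ all move right, so they appear in $w$ in increasing order, and likewise for the $b_j$. This is \eqref{hex}, a contradiction.
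\end{proof}

\section{Masks and Defects}\label{sec:masks}

A \emph{mask} is a word $\sigma\in\{0,1\}^r$. Put $x_0=e$ and $x_j=x_{j-1}s_{i_j}^{\sigma_j}$, and call $x_r$ the \emph{product} of $\sigma$. The index $j$ is a \emph{defect} if $x_{j-1}s_{i_j}<x_{j-1}$, and is \emph{plain} otherwise. Let $d(\sigma)$ be the number of defects.

The product $T_x(1+T_s)$ equals $T_x+T_{xs}$ if $xs>x$, and $q(T_x+T_{xs})$ if $xs<x$. Induction on $r$ gives Deodhar's formula
\begin{equation}\label{expand}
C'_{s_{i_1}}\cdots C'_{s_{i_r}}=q^{-r/2}\sum_{x\le w}Q_xT_x,\qquad\text{where }\ Q_x=\sum_{\sigma\text{ with product }x}q^{d(\sigma)}.
\end{equation}

\begin{lem}\label{badmask}
If $w$ is not 321-hexagon-avoiding, then $2\deg Q_x\ge r-l(x)$ for some $x<w$.
\end{lem}

\begin{proof}
Let $\sigma$ have product $x$. Then $l(x)$ is the number of plain ones of $\sigma$ minus the number of defect ones. Therefore
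\[
r-l(x)-2d(\sigma)=\#\{\text{plain zeros}\}-\#\{\text{defect zeros}\}.
\]
It is enough to find a mask that has some zeros, exactly half of them defects.

Start a string labeled $a$ on each wire $a$. Let the strings follow the wires, except that at each zero of $\sigma$ the two arriving strings exchange wires. After step $j$ the labels read $x_j(1),\dots,x_j(n)$. So a crossing is a defect exactly when the string arriving from the left has the larger label.

Suppose that $w$ contains $321$, on wires $\alpha<\beta<\gamma$. Their crossings occur in the order $\alpha\times\beta$, $\alpha\times\gamma$, $\beta\times\gamma$, or in the reverse order. Put zeros at the last two to occur, and ones everywhere else. The first zero receives the strings $(\alpha,\gamma)$ and is plain. The second receives $(\beta,\alpha)$ or $(\gamma,\beta)$, respectively, and is a defect.

Suppose instead that $w$ avoids $321$ and contains \eqref{hex}. Each $a_j$ meets left-moving wires in increasing order, and each $b_k$ meets right-moving wires in decreasing order. Put zeros at the eight crossings below, and ones everywhere else. The arriving strings are then as shown.
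\[
\begin{array}{l|cccc}
\text{zero} & a_4\times b_4 & a_3\times b_2 & a_2\times b_3 & a_1\times b_1\\
\text{strings} & (a_4,b_4) & (a_3,b_2) & (a_2,b_3) & (a_1,b_1)\\ \hline
\text{zero} & a_3\times b_4 & a_2\times b_4 & a_1\times b_2 & a_1\times b_3\\
\text{strings} & (b_2,a_4) & (b_3,b_2) & (b_1,a_3) & (a_3,a_2)
\end{array}
\]
By \eqref{hex}, the first four zeros are plain and the last four are defects.
\end{proof}

\section{Pairs of Galleries}\label{sec:pairs}

We now bound the dimension of the set of pairs of distinct galleries with the same ends. Lemma~\ref{pencil} bounds the contribution of one crossing, and Lemma~\ref{tips} controls the sum of these contributions. They are combined in Proposition~\ref{pairs}.

\begin{lem}\label{pencil}
Let $L\subset R$ and $L'\subset R'$ be subspaces of $\mathbb C^n$ with $\dim L=\dim L'=i-1$ and $\dim R=\dim R'=i+1$. Let $t\in\{0,1\}$. The pairs of $i$-dimensional subspaces $(M,M')$ with
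\[
L\subset M\subset R,\qquad L'\subset M'\subset R',\qquad \dim(M\cap M')=i-t
\]
form a set of dimension at most
\[
\begin{cases}
1+t&\text{if $L=L'$ and $R=R'$,}\\
2t&\text{if exactly one of these equalities holds,}\\
t&\text{if neither holds.}
\end{cases}
\]
\end{lem}

\begin{proof}
The pairs lie in $\PP(R/L)\times\PP(R'/L')=\PP^1\times\PP^1$. If $t=0$, then $M=M'$. This subspace must be $L+L'$ if $L\ne L'$, and must be $R\cap R'$ if $R\neq R'$. That proves the three bounds for $t=0$.

For $t=1$ only the last bound needs proof, so let $L\ne L'$ and $R\ne R'$. Suppose that $M$ has two partners $M'_1\ne M'_2$. Then $M'_1\cap M'_2=L'$ and $M'_1+M'_2=R'$. The hyperplanes $M\cap M'_1$ and $M\cap M'_2$ of $M$ either coincide or span $M$. In the first case they equal $L'$, so $M=L+L'$. In the second case $M\subset R'$, so $M=R\cap R'$. Thus all but at most two $M$ have at most one partner, and the dimension is at most $1$.
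\end{proof}

Let $A$ be a set of bounded chambers, and let $f$ be its indicator function on the set of all chambers. Abbreviate $f(N(c))$ to $f_N(c)$, and similarly for $S$, $W$ and $E$. Let $\partial A$ be the set of crossings $c$ with $f_W(c)\ne f_E(c)$.

\begin{lem}\label{tips}
If $w$ is 321-hexagon-avoiding and $A\neq\emptyset$, then
\[
\sum_{c\in\partial A}\bigl(f_N(c)+f_S(c)-1\bigr)\le-2.
\]
\end{lem}

\begin{proof}
We show that the crossings with $W(c)\notin A$ and $E(c)\in A$ contribute at most $-1$. The rest of $\partial A$ is handled by exchanging east and west. Call such a crossing a \emph{tip} if neither $N(c)$ nor $S(c)$ is in $A$, and a \emph{notch} if both are. Tips contribute $-1$, notches contribute $+1$, and the others contribute $0$. So we must show that there are more tips than notches.

Let $c$ be a notch. By (D2), the chamber $D=W(c)\notin A$ is bounded, and its neighbors $E(D^+)=N(c)$ and $E(D^-)=S(c)$ lie in $A$. By Lemma~\ref{shore} we can therefore choose $c'\in\{D^+,D^-\}$ with $W(c')$ unbounded. One of $N(c')$, $S(c')$ is $D$, and by (D2) the other is unbounded. Hence $c'$ is a tip. We can recover $D$ from $c'$ as the only bounded chamber among $N(c')$ and $S(c')$, and then $c$ as the east corner of $D$. So $c\mapsto c'$ is an injection from notches to tips, and it lowers the level by one.

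Let $i$ be the least level that occurs in $A$, and let $A$ have $m$ chambers of level $i$. Their west corners are $m$ tips of level $i-1$. There are at most $m-1$ notches of level $i$, since each separates two consecutive ones among these $m$ chambers. So the injection is not onto.
\end{proof}

\begin{prop}\label{pairs}
If $w$ is 321-hexagon-avoiding, then
\[
Z=\{(y,y')\in Y\times Y:\ y\ne y',\ \pi(y)=\pi(y')\}
\]
has dimension at most $r-1$.
\end{prop}

\begin{proof}
Along a gallery, the $i$-dimensional subspace can change only at crossings of level $i$. So a gallery is the same as a choice of a subspace $V_D$ of dimension $\lev(D)$ for each chamber $D$, such that at every crossing $c$ both $V_{S(c)}$ and $V_{N(c)}$ lie between $V_{W(c)}$ and $V_{E(c)}$. The unbounded chambers carry the subspaces of the first and last flags.

Let $(V,V')\in Z$, and let $A=\{D:V_D\ne V'_D\}$. This is a nonempty set of bounded chambers. Each $D\in A$ has an unbounded neighbor $U$ by Lemma~\ref{shore}. The space $V_U=V'_U$ either is a hyperplane of both $V_D$ and $V'_D$, or contains both as hyperplanes. In both cases $V_D\cap V'_D$ has codimension one in $V_D$. Thus
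\begin{equation}\label{stratum}
\dim(V_D\cap V'_D)=\lev(D)-f(D)\qquad\text{for every chamber }D.
\end{equation}

Now fix a nonempty set $A$ of bounded chambers. Let $Z_A$ be the variety of all pairs of galleries that satisfy \eqref{stratum}, with the common first flag allowed to be arbitrary. Taking the first flag gives a $GL_n$-equivariant map $Z_A\to\Fl$, so all fibers of this map are isomorphic. The set $Z$ is the union, over the finitely many $A$, of the fibers over the standard flag. It therefore suffices to prove that $\dim Z_A\le\dim\Fl+r-1$.

Build a point of $Z_A$ from the bottom of the diagram upward. First choose the common first flag. Then, at each crossing $c$ in turn, choose the two subspaces at $N(c)$ subject to \eqref{stratum}. The subspaces at $W(c)$ and $E(c)$ have already been chosen, so Lemma~\ref{pencil} applies with $t=f_N(c)$. Its three bounds can be written together as
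\[
1+f_N(c)-\frac{f_W(c)+f_E(c)}2+
\begin{cases}
f_N(c)-\frac12&\text{if }c\in\partial A,\\
0&\text{otherwise.}
\end{cases}
\]
By (D1), each of $f_N$, $f_S$, $f_W$, $f_E$ has sum $|A|$ over all crossings. Adding the bounds on the fiber dimensions of the $r$ steps gives
\begin{equation}\label{up}
\dim Z_A\le\dim\Fl+r+\sum_{c\in\partial A}\bigl(f_N(c)-\tfrac12\bigr).
\end{equation}
We may just as well start with the common last flag and work downward, choosing the subspaces at $S(c)$. This gives
\begin{equation}\label{down}
\dim Z_A\le\dim\Fl+r+\sum_{c\in\partial A}\bigl(f_S(c)-\tfrac12\bigr).
\end{equation}
By Lemma~\ref{tips}, the average of the right-hand sides of \eqref{up} and \eqref{down} is at most $\dim\Fl+r-1$.
\end{proof}

\begin{exmp}
One of the two counts alone may not suffice. Let $w=451623=s_3s_2s_1s_4s_3s_2s_5s_4$, so that $r=8$, and let $A$ consist of all three bounded chambers. Lemma~\ref{pencil} gives the following bounds.
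\[
\begin{array}{l|cccccccc|c}
&s_3&s_2&s_1&s_4&s_3&s_2&s_5&s_4&\text{total}\\ \hline
\text{upward}&2&2&0&2&0&1&0&1&8\\
\text{downward}&1&0&0&0&1&2&0&2&6
\end{array}
\]
The average is $7=r-1$. For the reversed expression, the two totals are exchanged.
\end{exmp}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

\begin{proof}
We prove the cycle $(1)\Rightarrow(5)\Rightarrow(6)\Rightarrow(3)\Rightarrow(4)\Rightarrow(2)\Rightarrow(1)$.

\smallskip\noindent
$(1)\Rightarrow(5)$. Let $k>0$, and suppose that the locus $X^{(k)}\subset X_w$ of points with fiber dimension at least $k$ is nonempty. Over each of its points, the pairs of distinct points of the fiber form a set of dimension at least $2k$. By Proposition~\ref{pairs}, $\dim X^{(k)}+2k\le\dim Z<r$. So $\pi$ is small.

\smallskip\noindent
$(5)\Rightarrow(6)$. This is (A).

\smallskip\noindent
$(6)\Rightarrow(3)$. We have $\dim\IH^{2i}(X_w)=\dim\IH_{2i}(X_w)=\dim H_{2i}(Y)=\binom ri$.

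\smallskip\noindent
$(3)\Rightarrow(4)$. Let $\epsilon\colon\mathcal H\to\mathbb Z$ be the ring homomorphism that sends $q^{1/2}$ and every $T_x$ to $1$. Then $\epsilon(C'_s)=2$, and $\epsilon(C'_y)=\sum_xP_{x,y}(1)>0$ for all $y$ by (C). Condition (3) and (B) give $\epsilon(C'_w)=2^r$. Applying $\epsilon$ to the identity in (C), we obtain $\sum_{y<w}\epsilon(m_y)\epsilon(C'_y)=0$. The $m_y$ have nonnegative coefficients, so they all vanish.

\smallskip\noindent
$(4)\Rightarrow(2)$. Compare the coefficients of $T_x$ in \eqref{expand} and in $C'_w$.

\smallskip\noindent
$(2)\Rightarrow(1)$. If (1) fails, then Lemma~\ref{badmask} gives an $x<w$ for which $Q_x$ violates the degree bound \eqref{degree}. So $Q_x\ne P_{x,w}$.
\end{proof}

\begin{REM}
The equivalence of (1), (2) and (4) can be obtained without (A)--(C). By \cite[Proposition 3.9]{Deo}, $Q_x$ is the Poincar\'e polynomial of the fiber of $\pi$ over a point of the Schubert cell of $x$, so $\deg Q_x$ is the dimension of that fiber. Smallness then gives $2\deg Q_x<r-l(x)$ for $x<w$. The product \eqref{expand} is fixed by the involution and has $Q_w=1$, so it equals $C'_w$ by the definition of $C'_w$.
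\end{REM}

\begin{thebibliography}{99}

\bibitem{BJS} S.~C. Billey, W.~Jockusch and R.~P. Stanley, \emph{Some combinatorial properties of Schubert polynomials}, J. Algebraic Combin. \textbf{2} (1993), 345--374.

\bibitem{BJ} S.~C. Billey and B.~C. Jones, \emph{Embedded factor patterns for Deodhar elements in Kazhdan--Lusztig theory}, Ann. Comb. \textbf{11} (2007), 285--333.

\bibitem{BW} S.~C. Billey and G.~S. Warrington, \emph{Kazhdan--Lusztig polynomials for 321-hexagon-avoiding permutations}, J. Algebraic Combin. \textbf{13} (2001), 111--136.

\bibitem{Dem} M.~Demazure, \emph{D\'esingularisation des vari\'et\'es de Schubert g\'en\'eralis\'ees}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974), 53--88.

\bibitem{Deo} V.~V. Deodhar, \emph{A combinatorial setting for questions in Kazhdan--Lusztig theory}, Geom. Dedicata \textbf{36} (1990), 95--119.

\bibitem{EPTY} L.~Escobar, O.~Pechenik, B.~E. Tenner and A.~Yong, \emph{Rhombic tilings and Bott--Samelson varieties}, Proc. Amer. Math. Soc. \textbf{146} (2018), 1921--1935.

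\bibitem{FG} C.~K. Fan and R.~M. Green, \emph{Monomials and Temperley--Lieb algebras}, J. Algebra \textbf{190} (1997), 498--517.

\bibitem{GM} M.~Goresky and R.~MacPherson, \emph{Intersection homology II}, Invent. Math. \textbf{72} (1983), 77--129.

\bibitem{Jo} B.~C. Jones, \emph{Kazhdan--Lusztig polynomials for maximally-clustered hexagon-avoiding permutations}, arXiv:0704.3067.

\bibitem{KL1} D.~Kazhdan and G.~Lusztig, \emph{Representations of Coxeter groups and Hecke algebras}, Invent. Math. \textbf{53} (1979), 165--184.

\bibitem{KL2} D.~Kazhdan and G.~Lusztig, \emph{Schubert varieties and Poincar\'e duality}, Proc. Sympos. Pure Math. \textbf{36}, Amer. Math. Soc., 1980, 185--203.

\bibitem{Lu} G.~Lusztig, \emph{Tight monomials in quantized enveloping algebras}, Israel Math. Conf. Proc. \textbf{7} (1993), 117--132.

\bibitem{Ma} P.~Magyar, \emph{Schubert polynomials and Bott--Samelson varieties}, Comment. Math. Helv. \textbf{73} (1998), 603--636.

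\bibitem{Pe} N.~Perrin, \emph{Small resolutions of minuscule Schubert varieties}, Compos. Math. \textbf{143} (2007), 1255--1312.

\bibitem{Re} M.~Reineke, \emph{Monomials in canonical bases of quantum groups and quadratic forms}, J. Pure Appl. Algebra \textbf{157} (2001), 301--309.

\end{thebibliography}

\end{document}
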